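\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Var}{Var}

\title{Nonnegative sums and the cone dependence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many edges can a $k$-uniform hypergraph on $n$ vertices have if no set
of $\ell$ vertices carries a perfect fractional matching? This problem of
Ahlswede and Khachatrian is the Manickam--Mikl\'os--Singhi problem on
nonnegative sums when $\ell=n$, and Tur\'an's hypergraph problem when
$\ell=k+1$. We solve it exactly for every $k\ge3$, all large $n$ and all
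$Ck\le\ell\le n$, where $C$ is an absolute constant. Every extremal
hypergraph is a clique, the family of $k$-sets meeting a fixed set, or the
family of $k$-sets meeting a fixed set exactly once.
\end{abstract}

\section{Introduction}

Let $H$ be a $k$-graph, that is, a family of $k$-subsets of an $n$-set $V$.
Suppose that real numbers with total zero can be placed on $V$ so that every
edge has a negative sum. How large can $H$ be? This is the problem of
Manickam, Mikl\'os and Singhi. Its close ties with extremal hypergraph theory
were developed in \cite{AHS,AFHRRS}, and Alon, Aydinian and Huang \cite{AAH}
asked for further study of such ties. Here we consider the local form of the
question. Suppose only that \emph{each $\ell$-set} $Z\subseteq V$ admits
numbers with total zero, depending on $Z$, which make every edge inside $Z$
negative.

Write $\cone(H)$ for the set of nonnegative combinations of the vectors
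$\one_e$, $e\in H$. Call $Z$ \emph{matchable} if $\one_Z\in\cone(H)$, in other
words if $H[Z]$ has a perfect fractional matching. By Farkas' lemma, our
assumption says that no $\ell$-set is matchable. We then call $H$
\emph{$\ell$-free}. The maximum size $c_n(k,\ell)$ of an $\ell$-free $k$-graph
was introduced by Ahlswede and Khachatrian \cite{AK}, who obtained the first
results about it. A $(k+1)$-set is matchable only if it spans a complete
$k$-graph, so finding $c_n(k,k+1)$ is Tur\'an's problem.

There are three simple constructions. Put $s=\lceil\ell/k\rceil-1$. A
\emph{clique} on $\ell-1$ vertices is $\ell$-free. So is a \emph{cover}, which
consists of all $k$-sets meeting a fixed $s$-set, since its fractional
matchings have total weight at most $s<\ell/k$. Finally, for $B\subseteq V$
let
$$
H_B=\Big\{e\in\tbinom Vk:|e\cap B|=1\Big\},\qquad
b(n,k)=\max_B|H_B|=\max_a\,a\binom{n-a}{k-1}.
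$$
A perfect fractional matching of $H_B[Z]$ has total weight
$|Z|/k=|Z\cap B|$. Hence $H_B$ is $\ell$-free whenever $k\nmid\ell$. We prove
that one of these constructions is optimal as soon as $\ell/k$ exceeds an
absolute constant.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for every $k\ge3$, every
$n\ge n_0(k)$ and every $\ell$ with $Ck\le\ell\le n$,
$$
c_n(k,\ell)=\max\left\{\binom{\ell-1}{k},\ \binom nk-\binom{n-s}{k},\
b(n,k)\right\},
$$
where the last term is omitted if $k\mid\ell$. Every extremal hypergraph is
one of the three constructions above.
\end{theorem}

All three terms are needed. For $k=3$ and $3\nmid\ell$, the optimum passes
from $H_B$ to the cover at $\ell\approx0.53n$, and from the cover to the
clique at $\ell\approx0.86n$.

Two cases of the theorem are known. The case $\ell=n$ belongs to the
Manickam--Mikl\'os--Singhi conjecture, which was proved for $n\ge33k^2$ in
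\cite{AHS}, for $n\ge10^{46}k$ by Pokrovskiy \cite{Po}, and recently for
$n\ge4k$, see \cite{FC}. The case $k\mid\ell$ follows from the recent solution
of the Erd\H os matching conjecture for large $n$ \cite{CSW,IKK}. We use
\cite{Po} and \cite{CSW} as tools and do not give new proofs of them. The main
new step is the following Tur\'an-type theorem.

\begin{theorem}\label{turan}
There is an absolute constant $C$ with the following property. Let $k\ge3$,
$\ell\ge Ck$ and $k\nmid\ell$, and let $n$ be large in terms of $k$ and
$\ell$. Then every $\ell$-free $k$-graph on $n$ vertices has at most $b(n,k)$
edges, with equality only for hypergraphs of the form $H_B$.
\end{theorem}

Thus the $k$-graphs on $\ell$ vertices with a perfect fractional matching form
a family of Tur\'an density
$$
L_k=(1-1/k)^{k-1}>1/e.
$$
The hypergraph $H_B$ is a divisibility barrier in the sense of Keevash and
Mycroft \cite{KM}. It is not defined by a single linear inequality and it is
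not shifted, so the usual methods for nonnegative sums do not detect it. We
detect it through a negative eigenvalue of the matrix of pair degrees.

Section \ref{tools} contains a criterion for perfect fractional matchings and
a sampling estimate, both independent of $k$. Theorem \ref{turan} is proved in
Section \ref{sec-main}, and Theorem \ref{main} is deduced in Section
\ref{large}. In the final section we answer another question from \cite{AK}
and say what remains open.

\section{Balancing and sampling}\label{tools}

Put $K=10^{46}$. Pokrovskiy's theorem \cite{Po} states that if $N\ge Km$, then
any $N$ reals with nonnegative total have at least $\binom{N-1}{m-1}$
nonnegative $m$-sums. We use it in dual form, following the viewpoint of
\cite{AHS}.

\begin{lemma}\label{mms}
Let $|R|\ge Km$. If $\mathcal U$ contains more than a $1-m/|R|$ fraction of
the $m$-subsets of $R$, then $\one_R\in\cone(\mathcal U)$.
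\end{lemma}
\begin{proof}
Otherwise Farkas' lemma gives weights with positive total and with nonpositive
sum on each member of $\mathcal U$. After subtracting the mean, the total is
zero and every member of $\mathcal U$ is negative. This contradicts
Pokrovskiy's theorem.
\end{proof}

A function $g$ on a product $\Omega_1\times\cdots\times\Omega_k$ of finite
probability spaces has an orthogonal \emph{Hoeffding decomposition}
$g=\sum_{S\subseteq[k]}g_S$. Here $g_S$ depends only on the coordinates in
$S$, and has mean zero in each of them. We abbreviate $g_{\{j\}}$ and
$g_{\{j,l\}}$ to $g_j$ and $g_{jl}$. Points of probability zero are always
discarded.

Let $Y=(Y_1,\ldots,Y_k)$ be a random point of the product. Let $\mathcal L$ be
the space of tuples $u=(u_1,\ldots,u_k)$ of mean-zero functions
$u_j:\Omega_j\to\mathbb R$, and put
$$
S_u=\sum_ju_j(Y_j),\qquad \|u\|_2^2=\E S_u^2,\qquad
\|u\|_\infty=\max_j\|u_j\|_\infty,\qquad
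\|u\|=\max\{\|u\|_2,\|u\|_\infty\}.
$$
Write $Pg=(g_1,\ldots,g_k)\in\mathcal L$. We have
\begin{equation}\label{quad}
\E[gS_u^2]=\sum_j\E[(g_\emptyset+g_j)u_j^2]+\sum_{j\ne l}\E[g_{jl}u_ju_l].
\end{equation}
By Cauchy--Schwarz, the last sum is at most
$(\sum_{j\ne l}\|g_{jl}\|_2^2)^{1/2}\|u\|_2^2$ in absolute value.

The next lemma reweights a nearly regular $k$-partite $k$-graph so that it
becomes exactly regular.

\begin{lemma}\label{balance}
For every $\gamma>0$ there is $\eta>0$, independent of $k$, with the following
property. Suppose that $g$ takes values in $\{0,1\}$, that $\E g\ge1/3$ and
$\|Pg\|\le\eta$, and that $\E[gS_u^2]\ge\gamma\|u\|_2^2$ for all
$u\in\mathcal L$. Then some probability distribution on $\{g=1\}$ has the same
$k$ marginals as $Y$.
\end{lemma}
\begin{proof}
Put $c=4+8/\gamma$ and $\eta=1/(8c^2)$, and define $\Lambda u=P(gS_u)$. Since
$\langle\Lambda u,u\rangle=\E[gS_u^2]$, we have
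$\|u\|_2\le\|\Lambda u\|_2/\gamma$. Moreover,
$$
(\Lambda u)_j(y)=u_j(y)\,\E[g\mid Y_j=y]
+\E[g\,(S_u-u_j(y))\mid Y_j=y]-\E[gS_u].
$$
Each of the last two terms is at most $\|u\|_2$ in absolute value, and
$\E[g\mid Y_j=y]\ge1/4$. Hence
$\|u\|_\infty\le4\|\Lambda u\|_\infty+8\|u\|_2$. So $\Lambda$ is invertible
and $\|u\|\le c\|\Lambda u\|$.

Let $\psi(x)=\max\{0,-1-x\}$, so that $0\le\psi(x)\le x^2$. From
$\E S_u^4\le4\|u\|^4$ and $\E[S_u^2\mid Y_j=y]\le2\|u\|^2$ we get
$\|P(g\psi(S_u))\|\le2\|u\|^2$. Therefore the continuous map
$$
u\longmapsto-\Lambda^{-1}\big(Pg+P(g\psi(S_u))\big)
$$
sends the ball $\|u\|\le1/(4c)$ into itself. By Brouwer's theorem it has a
fixed point $u$. The function
$$
F=g\,(1+S_u+\psi(S_u))=g\max\{0,1+S_u\}
$$
satisfies $PF=0$ and $\E F\ge1/3-\|u\|_2>0$. The distribution with density
$F/\E F$ is as required.
\end{proof}

\begin{corollary}\label{dense}
There is an absolute constant $\eta_0\in(0,1/100]$ such that the conclusion of
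Lemma \ref{balance} holds whenever $\PP(g=0\mid Y_j=y)\le\eta_0$ for all $j$
and $y$.
\end{corollary}
\begin{proof}
Here $\Var g\le\eta_0$ and $\|Pg\|\le\sqrt{\eta_0}$. For small $\eta_0$,
\eqref{quad} allows us to take $\gamma=1/2$.
\end{proof}

We shall apply these statements to random samples. Let $V_1,\ldots,V_k$ be
finite sets with uniform measures, and let $q\ge2$ be even. Let
$I_1,\ldots,I_k$ be disjoint finite probability spaces, called \emph{groups},
in which every point has mass at most $1/q$. For $i\in I_j$ choose $X_i\in V_j$
uniformly, all choices being independent. A function $f$ on $\prod V_j$ then
defines a random function
$$
\widetilde f(i_1,\ldots,i_k)=f(X_{i_1},\ldots,X_{i_k})
$$
on $\prod I_j$. We compare the two Hoeffding decompositions through the errors
$$
\Delta_S=(\widetilde f)_S-(\widetilde{f_S})_S .
$$

\begin{lemma}\label{sample}
If $f$ takes values in $\{0,1\}$, then
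$$
\sum_{|S|=d}\E\|\Delta_S\|_2^2\le\frac{3\Var f}{q}\quad(d=0,1,2),\qquad
\sum_j\E\|\Delta_j\|_\infty^4\le\frac{2^{10}\max_j|I_j|}{q^2}\Var f .
$$
\end{lemma}
\begin{proof}
Let $\xi_S$ be the average of $\sum_{T\supsetneq S}\widetilde{f_T}$ over the
coordinates outside $S$. Then $\Delta_S=(\xi_S)_S$. At a fixed point of
$\prod_{j\in S}I_j$, the contributions of different $T$ to $\xi_S$ are
orthogonal random variables, with second moments at most
$q^{|S|-|T|}\|f_T\|_2^2$. The first bound follows, since
$\binom tdq^{d-t}\le3/q$ for $t>d$ and $d\le2$.

For the second, fix $i\in I_j$ and put $\varphi=\sum_{T\supsetneq\{j\}}f_T$.
This function equals $f-\E_jf-f_j$, where $\E_j$ averages over coordinate $j$,
so $|\varphi|\le2$. The measure on each group is a mixture of uniform measures
on $q$-subsets. By convexity, in bounding $\E\xi_j(i)^4$ we may assume that
each of the other groups is uniform of size $q$.

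We now use Hoeffding's averaging device \cite{Ho}. Split each of these groups
into $p=q/2$ numbered pairs, and let $\zeta_a$ be the average of
$\varphi(X_i,\cdot)$ over the product of the $a$-th pairs. Then $\xi_j(i)$ is
the average of $(\zeta_1+\cdots+\zeta_p)/p$ over all numberings. Given $X_i$,
the $\zeta_a$ are independent and identically distributed, with mean zero and
$|\zeta_a|\le2$. Also
$$
\E\zeta_a^2=\sigma_j^2:=\sum_{T\supsetneq\{j\}}2^{1-|T|}\|f_T\|_2^2 .
$$
Hence $\E\xi_j(i)^4\le p^{-4}(4p+12p^2)\sigma_j^2\le64\sigma_j^2/q^2$.
Subtracting the average over $I_j$ costs a factor of at most $16$. Finally sum
over $i$ and $j$, and use $\sum_j\sigma_j^2\le\Var f$.
\end{proof}

\section{The main result}\label{sec-main}

In this section $k\ge3$ and $\ell$ are fixed and $n\to\infty$. Terms $o(1)$ may
depend on $k$ and $\ell$, but \emph{all constants implicit in $O(\cdot)$ are
absolute}. Let $h:V^k\to\{0,1\}$ indicate the orderings of the edges of $H$.
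For independent uniform vertices $X_1,\ldots,X_k$, put $d(v)=\E[h\mid X_1=v]$.
Until the last step we assume that $H$ runs through a sequence of $\ell$-free
$k$-graphs with
\begin{equation}\label{regular}
\E h=L+o(1),\qquad\min_vd(v)\ge L-o(1),\qquad\text{for some constant }L\ge L_k .
\end{equation}
In particular $d(v)>0.36$ for all $v$, and $\E|d(X_1)-L|=o(1)$.

Let $G$ be the symmetric operator on $L^2(V)$ with kernel $h_{12}$. We have
\begin{equation}\label{kernel}
|h_{12}|\le2,\qquad k(k-1)\|h_{12}\|_2^2\le\tfrac12,\qquad
(k-1)\|h_{12}(v,\cdot)\|_2^2\le1\quad(v\in V).
\end{equation}
The second bound holds because $\Var h\le1/4$. For the third, note that each
of the $k-1$ first-order components of $h(v,\cdot)-\E_1h$ equals
$h_{12}(v,\cdot)$, and that this function is bounded by $1$.

\begin{lemma}\label{eigen}
For every $\gamma\in(0,1/100]$ there is $C(\gamma)$ such that if
$\ell\ge C(\gamma)k$ and $n$ is large, then $(k-1)G$ has an eigenvalue at most
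$-L+3\gamma$.
\end{lemma}
\begin{proof}
Choose an even $q$ with $Kqk\le\ell\le2Kqk$, and sample $k$ uniform groups of
$q$ vertices. By Lemma \ref{mms}, at least a $1/(2K)$ fraction of the
$qk$-subsets of every $\ell$-set are not matchable. So the sample is a
nonmatchable $qk$-set with probability at least $1/(2K)-o(1)$. Assuming that
there is no such eigenvalue, we show that this is false for large $q$.

On $[k]\times V$ let $\mu$ be the product of counting measure and the uniform
probability measure. Let $\tilde\mu$ give mass $1/q$ to each sample point
$(j,X_i)$, $i\in I_j$. Consider the kernel
$$
a\big((j,x),(l,y)\big)=h_{12}(x,y)\one_{j\ne l}.
$$
It defines operators $T$ on $L^2(\mu)$, $\tilde T$ on $L^2(\tilde\mu)$, and
$\Phi:L^2(\tilde\mu)\to L^2(\mu)$. The eigenvalues of $T$ are those of
$(k-1)G$ and those of $-G$. By \eqref{kernel},
$\|G\|\le12^{-1/2}<L-3\gamma$. Thus all eigenvalues of $T$ exceed
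$-L+3\gamma$.

Both $T\Phi-\Phi\tilde T$ and $\Phi^*\Phi-\tilde T^2$ have the kernel
$$
(z,z')\longmapsto\int a(z,y)a(y,z')\,d(\mu-\tilde\mu)(y).
$$
Only points $y$ outside the groups of $z$ and $z'$ contribute. So, given $z$
and $z'$, this has mean zero and variance at most
$q^{-1}\int a(z,y)^2a(y,z')^2d\mu(y)$. By \eqref{kernel}, the function
$\rho(y)=\int a(z,y)^2d\mu(z)$ satisfies $\rho\le1$ and
$\int\rho\,d\mu\le1/2$. The expected squared Hilbert--Schmidt norm of either
difference is therefore at most
$$
\frac1q\int\rho^2d\mu+\frac1{q^2}\iint a^4\,d\mu\,d\mu\le\frac2q,
$$
where the second term accounts for $z$ and $z'$ being the same sample point.
(For a fixed kernel, comparisons of this type go back to Koltchinskii and
Gin\'e \cite{KG}.)

Let $\delta>0$ be small in terms of $\gamma$, and put $g=\widetilde h$. Apply
Lemma \ref{sample} to $h$, and recall that $\E|h_1|=o(1)$. If $q$ is large in
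terms of $\delta$ and $n$ is large, then with probability at least $1-1/(4K)$
the sampled vertices are distinct and each of
$$
\|T\Phi-\Phi\tilde T\|,\quad\|\Phi^*\Phi-\tilde T^2\|,\quad
|g_\emptyset-L|,\quad\|Pg\|,\quad
\Big(\sum_{j\ne l}\|\Delta_{jl}\|_2^2\Big)^{1/2}
$$
is at most $\delta$. Fix such a sample.

Suppose that $\tilde Tu=-\lambda u$ for a unit vector $u$ and some
$\lambda\ge L-2\gamma$. Then $\|\Phi u\|_2^2\ge1/9-\delta$ and
$\|(T+\lambda)\Phi u\|_2\le\delta$. This is impossible, since every eigenvalue
of $T+\lambda$ exceeds $\gamma$. So all eigenvalues of $\tilde T$ exceed
$-L+2\gamma$. For $u\in\mathcal L$, \eqref{quad} now gives
$$
\E[gS_u^2]\ge(L-3\delta)\|u\|_2^2+\langle\tilde Tu,u\rangle
\ge\gamma\|u\|_2^2 .
$$
By Lemma \ref{balance}, some distribution on the edges inside the sample
covers each sampled vertex with probability $1/q$. The sample is therefore
matchable, which gives the desired contradiction.
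\end{proof}

Next we recover the set $B$ from an eigenvector. We need Esseen's form of the
Kolmogorov--Rogozin inequality \cite{Es}. If $Z_j$ are independent random
variables with independent copies $Z_j'$, then $\sum Z_j$ lies in any given
closed interval of length $\tau$ with probability
\begin{equation}\label{esseen}
O\bigg(\Big(\sum_j\E\min\{(Z_j-Z_j')^2/\tau^2,1\}\Big)^{-1/2}\bigg).
\end{equation}
Given $B\subseteq V$, write $\beta=|B|/n$, and let $N$ be the number of
$X_1,\ldots,X_k$ lying in $B$.

\begin{lemma}\label{structure}
For every $\varepsilon>0$ there is $C'(\varepsilon)$ such that if
$\ell\ge C'(\varepsilon)k$ and $n$ is large, then some $B\subseteq V$ satisfies
$|k\beta-1|\le\varepsilon$ and $\PP(h\ne\one_{N=1})\le\varepsilon$.
\end{lemma}
\begin{proof}
Let $\gamma$ be small in terms of $\varepsilon$, and put
$\delta=10\gamma^{1/8}$. Lemma \ref{eigen} gives $w$ with
$(k-1)Gw=-\lambda w$, $\lambda\ge L-3\gamma>1/3$ and $k\E w^2=1$. Then
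$\E w=0$. The eigenvalue equation and \eqref{kernel} give $|w|\le3$. For
$S=\sum_jw(X_j)$, formula \eqref{quad} yields
$$
\E[hS^2]=k\E[dw^2]-\lambda\le4\gamma .
$$
Put $r(v)=\E[hS^2\mid X_1=v]$ and $Q=\sum_jw(X_j)^2$. Both $S$ and $Q$ have
fourth moment $O(1)$, so
$$
k\E[rw^2]=\E[hS^2Q]\le(\E[hS^2])^{1/2}(\E[S^2Q^2])^{1/2}=O(\sqrt\gamma).
$$
Call $v$ \emph{good} if $r(v)\le\gamma^{1/4}$, and \emph{bad} otherwise. Then
\begin{equation}\label{bad}
\PP(X_1\text{ is bad})+k\E[w^2\one_{\rm bad}]=O(\gamma^{1/4}).
\end{equation}

Let $S'=\sum_{j\ge2}w(X_j)$. For good $v$, Markov's inequality gives
$$
\PP(|S'+w(v)|\le\delta)\ge d(v)-0.01>1/3 .
$$
This has two consequences. First, no three good vertices have values of $w$
that are pairwise more than $2\delta$ apart. Second, by \eqref{esseen},
$k\E\min\{(w(X_1)-w(X_2))^2/\delta^2,1\}=O(1)$. By Markov's inequality, some
good vertex has a value $a$ with
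\begin{equation}\label{centre}
ka^2\le4,\qquad k\E\min\{(w-a)^2/\delta^2,1\}=O(1).
\end{equation}
Let $B$ consist of the good vertices with $|w-a|>\sqrt\delta$. Then
$k\beta=O(1)$, and the values of $w$ on $B$ are within $2\delta$ of each
other. Let $a+b$ be one of these values, taking $b=0$ if $B$ is empty.

We claim that $k\E(w-a-b\one_B)^2=O(\delta)$. The set $B$ contributes
$O(\delta^2)$. The other good vertices contribute $O(\delta)$ by
\eqref{centre}. The bad vertices contribute $O(\gamma^{1/4})$ by \eqref{bad}
and $ka^2\le4$. Consequently
$$
\E\big(S-b(N-k\beta)\big)^2=O(\delta),\qquad
b^2k\beta(1-\beta)=1+O(\sqrt\delta).
$$
As $|b|\le6$, we get $k\beta(1-\beta)\ge1/40$. As $k\beta=O(1)$, we get
$1/|b|=O(1)$, and hence $\E[h(N-k\beta)^2]=O(\delta)$. If $t$ is the integer
nearest to $k\beta$, it follows that
$$
|t-k\beta|=O(\sqrt\delta),\qquad1\le t\le k-1,\qquad
\PP(h=1,\ N\ne t)=O(\delta).
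$$
Therefore
$$
L_k-O(\delta)\le\PP(N=t)\le p_{k,t}:=\binom kt(t/k)^t(1-t/k)^{k-t}.
$$
We have $p_{k,t}=p_{k,k-t}$, and
$p_{k+1,t}/p_{k,t}=(1+\frac1{k-t})^{k-t}/(1+\frac1k)^k<1$. So for $k\ge5$ and
$2\le t\le k-2$ we have $p_{k,t}\le p_{5,2}=0.3456<1/e$. Also
$p_{4,2}=3/8<27/64=L_4$. Thus $t\in\{1,k-1\}$, and after complementing $B$ if
necessary, $t=1$. Since $\PP(N=1)\le L_k\le L$, we conclude that
$\PP(h\ne\one_{N=1})=O(\delta)$.
\end{proof}

To make this structure exact, we give fractional weights to edges that do not
fit it, and complete the matching inside $H\cap H_B$. The following lemma
performs the completion.

Let $V=A\cup B$ be a partition. Let $f:B\times A^{k-1}\to\{0,1\}$ indicate the
tuples of distinct vertices that do not form an edge, and put $M=\E f$. For a
vertex $v$, let $M(v)$ be the mean of $f$ when one coordinate on the side of
$v$ is fixed to be $v$. Call $v$ \emph{clean} if $M(v)\le\eta_0/4$.

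Let $q\ge4$ be even, and let $d_1,d_2\ge0$ with $d_1+d_2\le1$. For $i=1,2$ let
$t_i\ge0$ and $0\le a_i\le k$ be integers. Put
$$
W=2Kq+t_1d_1+t_2d_2,\qquad m=(k-1)W-a_1d_1-a_2d_2,
$$
and assume that $W\le3Kq$ and that $m$ is an integer. Choose the following
vertices independently and uniformly from the indicated parts, and give each
a \emph{demand}:
\begin{itemize}
\item for $i=1,2$, a list $P_i$ of $t_i$ vertices of $B$ and $a_i$ vertices of
$A$, with demand $d_i$;
\item $2Kq$ further vertices of $B$ and a list $R$ of $m$ vertices of $A$,
with demand $1$.
\end{itemize}

\begin{lemma}\label{absorb}
Suppose $M\le\eta_0/4$. There are an absolute constant $C_1$ and an event
$\mathcal F$ of probability at most $C_1(1+t_1+t_2)M/q$ with the following
property. If $\mathcal F$ does not occur and the chosen vertices are distinct
and clean, then the vector of demands lies in $\cone(H)$.
\end{lemma}
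\begin{proof}
Let $y$ be the vector of demands on $B$, whose total is $W$. Put
$P_0=\emptyset$, $a_0=0$ and $m_i=q(k-1)-a_i$ for $i=0,1,2$. Then $m\ge Km_i$
and $m_i/m\ge1/(6K)$.

Fix $i$ and a set $U$ of $m_i$ positions of $R$. As the first group take all
the chosen vertices of $B$, with masses $y/W$. Split $(P_i\cap A)\cup U$, in a
manner fixed in advance, into $k-1$ uniform groups of size $q$. Say that
$(i,U)$ \emph{fails} if, for the function $f$ and these groups,
$|\Delta_\emptyset|$ or some $\|\Delta_j\|_\infty$ exceeds $\eta_0/4$. By
Lemma \ref{sample} this has probability $O((1+t_1+t_2)M/q)$. Let $\mathcal F$
be the event that for some $i$ at least a $1/(6K)$ fraction of the pairs
$(i,U)$ fail. Markov's inequality gives the stated bound on its probability.

Suppose that the chosen vertices are distinct and clean, and that $(i,U)$ does
not fail. Conditioned on any one vertex $v$ of the groups, the mean of
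$\widetilde f$ is at most $M+M(v)+\eta_0/2\le\eta_0$. By Corollary
\ref{dense},
$$
\frac qW\,y+\one_{P_i\cap A}+\one_U\in\cone(H).
$$
If $\mathcal F$ does not occur, Lemma \ref{mms} writes $(m_i/m)\one_R$ as a
convex combination of such vectors $\one_U$. Hence
$$
z_i=\frac qW\,y+\one_{P_i\cap A}+\frac{m_i}{m}\one_R\in\cone(H)\qquad(i=0,1,2).
$$
The vector of demands is $d_1z_1+d_2z_2+(W/q-d_1-d_2)z_0$.
\end{proof}

\begin{lemma}\label{exact}
There is an absolute constant $C$ such that if $\ell\ge Ck$, \eqref{regular}
holds and $|H|\ge b(n,k)$, then for large $n$ we have $H=H_B$ for some $B$.
\end{lemma}
\begin{proof}
Put $\kappa=\eta_0/100$, $t_0=\lceil2/\kappa\rceil$ and
$\eta_1=\kappa/(t_0+1)$. Fix an even $q\ge\max\{t_0,18C_1\}$, then a
sufficiently small $\varepsilon>0$, and finally an integer
$C\ge\max\{C'(\varepsilon),4Kq\}$. All these constants are absolute.

Since $H$ has positive density, a matchable set of bounded size can always be
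enlarged by a disjoint edge. Hence
\begin{equation}\label{residue}
\text{no set $Z$ with $|Z|\le4Kqk$ and $|Z|\equiv\ell\pmod k$ is matchable.}
\end{equation}
Take $B$ from Lemma \ref{structure} and let $A=V\setminus B$, so that
$M\le3\varepsilon$. Since $\sum_j\|f_j\|_2^2\le M$, the unclean vertices form
an $O(\varepsilon)$ fraction of $B$ and an $O(\varepsilon/k)$ fraction of $A$.

\medskip\noindent
\emph{Step 1: we may assume that all vertices are clean.} Let $N'$ count the
members of $B$ among $X_2,\ldots,X_k$, and put
$$
p_t(v)=\PP\big(h(v,X_2,\ldots,X_k)=1,\ N'=t\big).
$$
Suppose that $p_{t_1}(v),p_{t_2}(v)\ge\eta_1$ for some vertex $v$ and distinct
$t_1,t_2\le t_0$. Set $a_i=k-1-t_i$. Choose $d_1,d_2\ge0$ with $d_1+d_2=1$ so
that $W\equiv\ell/k\pmod1$, which is possible because $t_1\ne t_2$. Then
$m=kW-2Kq-(k-1)$ is an integer, and Lemma \ref{absorb} applies.

With probability at least $\eta_1^2$, both $P_1\cup\{v\}$ and $P_2\cup\{v\}$
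are edges. The probability that $\mathcal F$ occurs, that a chosen vertex is
unclean, or that a chosen vertex is repeated or equals $v$, is
$O(q\varepsilon)+o(1)<\eta_1^2$. Take an outcome with both edges and none of
these defects. Give $P_i\cup\{v\}$ weight $1-d_i$ and add the vector of
demands. This is a perfect fractional matching of total weight $W+1$ on $v$
together with the chosen vertices, contrary to \eqref{residue}.

Since $\PP(N'>t_0)\le\kappa$, every vertex $v$ therefore has a type $t(v)$ with
$$
\sum_{t\ne t(v)}p_t(v)\le2\kappa,\qquad p_{t(v)}(v)\ge L_k-3\kappa .
$$
Both $\PP(N'=0)$ and $\PP(N'=1)$ are within $\varepsilon$ of $L_k$, so
$\PP(N'\ge2)<0.27$. Thus $t(v)\in\{0,1\}$ and
$\PP(N'=t(v))-p_{t(v)}(v)\le4\kappa$.

Let $B^*=\{v:t(v)=0\}$. Every vertex of $B\triangle B^*$ is unclean, so
$|B\triangle B^*|=O(\varepsilon n/k)$. Replacing $B$ by $B^*$ changes $N'$
with probability $O(\varepsilon)$. After this replacement,
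$k\beta=1+O(\varepsilon)$ and $M(v)\le12\kappa+O(\varepsilon)\le\eta_0/4$ for
every $v$. In particular $M\le\eta_0/4$.

\medskip\noindent
\emph{Step 2: every edge meets $B$ exactly once.} Put $D=\PP(h=1,\ N\ne1)$.
Since $|H\setminus H_B|\ge|H_B\setminus H|$, we have
$D\ge\PP(N=1)M\ge M/3$. Suppose $D>0$. As $\E(1+N)\le3$, some $t\ne1$
satisfies
$$
p:=\PP(h=1\mid N=t)\ge(1+t)D/3\ge(1+t)M/9,\qquad p>0 .
$$
Use Lemma \ref{absorb} with $t_1=t$, $a_1=k-t$ and $t_2=a_2=d_2=0$. Choose
$d_1\in[0,1/|t-1|]$ so that $(t-1)d_1\equiv\ell/k\pmod1$. Then $td_1\le2$, and
$m=2Kq(k-1)+k(t-1)d_1$ is an integer.

The list $P_1$ forms an edge with probability $p$. Conditioned on this, all
the chosen vertices are distinct with probability $1-o(1)$. By the choice of
$q$, $\PP(\mathcal F)\le p/2$. So in some outcome $P_1$ is an edge, the
vertices are distinct, and $\mathcal F$ does not occur. Give $P_1$ weight
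$1-d_1$ and add the vector of demands. This is a perfect fractional matching
on the chosen vertices, of total weight $2Kq+1+(t-1)d_1$, contrary to
\eqref{residue}. Hence $H\subseteq H_B$, and $|H|\ge b(n,k)$ forces equality.
\end{proof}

It remains to remove the assumption \eqref{regular}.

\begin{proof}[Proof of Theorem \ref{turan}]
By averaging, $c_n(k,\ell)/\binom nk$ decreases to a limit $\pi$. Since
$b(n,k)=(L_k+o(1))\binom nk$, we have $\pi\ge L_k$.

Suppose $\pi>L_k$. Start from a large extremal hypergraph, and while it has
$n'$ vertices delete any vertex of degree less than
$(\pi-\delta)\binom{n'-1}{k-1}$. For fixed $\delta>0$ this stops with a
positive fraction of the vertices left. Letting $\delta\to0$ slowly, we obtain
a sequence satisfying \eqref{regular} with $L=\pi$. This contradicts Lemma
\ref{exact}, so $\pi=L_k$.

Now let $H$ be $\ell$-free with $|H|\ge b(n,k)$. While it has $n'$ vertices,
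delete any vertex of degree less than $b(n',k)-b(n'-1,k)$. The final
hypergraph $H'$ has $n'$ vertices and at least $b(n',k)+n-n'$ edges, so
$n'\to\infty$. Duplicating a vertex of maximum degree in an optimal $H_B$
shows that
$$
b(n',k)-b(n'-1,k)\ge\frac{k\,b(n'-1,k)}{n'-1}=(L_k+o(1))\binom{n'-1}{k-1}.
$$
Hence $H'$ satisfies \eqref{regular} with $L=L_k$. Lemma \ref{exact} gives
$H'=H_B$, and therefore $n'=n$.
\end{proof}

\section{Large sets and the Erd\H os matching conjecture}\label{large}

Let $\nu(H)$ be the largest number of pairwise disjoint edges of $H$. Erd\H os
\cite{Er} conjectured that if $\nu(H)\le s$ and $n\ge k(s+1)$, then
\begin{equation}\label{emc}
|H|\le\max\left\{\binom{k(s+1)-1}{k},\ \binom nk-\binom{n-s}{k}\right\}.
\end{equation}
He proved this for $n$ large in terms of $k$ and $s$, where only covers attain
equality. We use the following results of Chi, Sun and Wang
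\cite[Section 1.2]{CSW}.

\begin{theorem}[\cite{CSW}]\label{csw}
Fix $k\ge3$, and let $\nu(H)\le s$ and $n\ge k(s+1)$. For large $s$, the bound
\eqref{emc} holds, with equality only for a clique on $k(s+1)-1$ vertices or
the cover of an $s$-set. Moreover, if $s\to\infty$, $n/s$ is bounded, and
$|H|$ is within $o(n^k)$ of the bound, then $H$ differs from one of these two
hypergraphs in $o(n^k)$ edges.
\end{theorem}

Theorem \ref{turan} supplies a small matchable set in the correct residue
class, which lets us apply this stability statement. The analysis near the
clique and the cover is in the spirit of {\L}uczak and Mieczkowska \cite{LM}.

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound was given in the introduction. If $k\mid\ell$, an $\ell$-free
hypergraph has $\nu(H)\le s$ and $k(s+1)=\ell$, so Theorem \ref{csw} and the
result of Erd\H os finish the proof.

So let $\ell=sk+r$ with $1\le r<k$. Fix $k$, and suppose that along a sequence
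$n\to\infty$ there are $\ell$-free hypergraphs $H$, none of them one of the
three constructions, whose size is at least the claimed maximum. We may assume
that $r$ is constant and that $\ell/n\to x$.

Put $\ell_0=Ck+r\le\ell$. By Theorem \ref{turan}, $H$ has a matchable
$\ell_0$-set. It cannot be extended to an $\ell$-set by disjoint edges, so
$\nu(H)\le s+\ell_0$. Since $H$ has positive density, $x>0$. If
$n\ge k(s+\ell_0+1)$, apply Theorem \ref{csw} with $s+\ell_0$ in place of $s$.
Otherwise $n-\ell$ is bounded and $H$ is almost complete. Along a subsequence,
$H$ thus differs in $o(n^k)$ edges from the cover of an $s$-set $S_0$, or from
the clique on an $(\ell-1)$-set $Q_0$.

\medskip\noindent
\emph{Case 1: $H$ is close to a cover.} Then $1-(1-x/k)^k\ge x^k$, so $x<1$.
Put $\Gamma=\binom{n-s}{k-1}$, and fix $\alpha>0$ small in terms of $k$ and
$x$. Let $S$ consist of the vertices that form an edge with all but at most
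$\alpha\Gamma$ of the $(k-1)$-subsets of $V\setminus S_0$. Then
$|S\triangle S_0|=o(n)$. Put $H'=H[V\setminus S]$ and
$j=\max\{0,s+1-|S|\}=o(n)$.

Suppose that $H'$ has $j$ disjoint edges. Choose two vertices of $S$ and
$k+r-2$ vertices outside $S$ at random. With probability $1-o(1)$ they avoid
these edges, and all their $k$-subsets that meet $S$ are edges. Such a
$(k+r)$-set is matchable: spread weight $1-r/k$ evenly over the edges
containing both vertices of $S$, and weight $2r/k$ evenly over those
containing exactly one. Now extend $s-1-j$ further vertices of $S$ greedily to
disjoint edges, using vertices outside $S\cup S_0$. At least $(1-x-o(1))n$ of
these remain unused at each step, so this is possible. We obtain a matchable
set of size $kj+k+r+k(s-1-j)=\ell$, a contradiction.

Hence $j\ge1$ and $\nu(H')\le j-1$. If $j=1$, then $H$ lies in the cover of
the $s$-set $S$ and must equal it. So $j\ge2$, and comparison with the size of
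a cover gives
$$
|H'|\ge\binom{n-s+j-1}{k}-\binom{n-s}{k}\ge(j-1)\Gamma .
$$
Call a vertex \emph{heavy} if its degree in $H'$ is at least
$\sqrt{j/n}\,n^{k-1}$. Any $j$ heavy vertices extend greedily to disjoint
edges, so there are at most $j-1$ of them. Each has degree at most
$(1-\alpha+o(1))\Gamma$. The edges with no heavy vertex all meet a maximal
matching of such edges, so there are $o((j-1)\Gamma)$ of them. Thus
$|H'|\le(1-\alpha+o(1))(j-1)\Gamma$, a contradiction.

\medskip\noindent
\emph{Case 2: $H$ is close to a clique.} Then $x^k\ge1-(1-x/k)^k$. With
$y=(1-x)/x$ this reads
$$
(1+y)^k-(1+y-1/k)^k\le1 .
$$
The left side increases in $y$ and exceeds $1$ at $y=1/(2k)$. Hence
$(1+y)^{k-1}<e^{1/2}<1.65$.

Put $\Gamma=\binom{\ell}{k-1}$ and $\alpha=1/(2k)$. Let $Q$ consist of the
vertices that form an edge with all but at most $\alpha\Gamma$ of the
$(k-1)$-subsets of $Q_0$. Then $|Q\triangle Q_0|=o(n)$. Daykin and H\"aggkvist
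\cite{DH} proved that a $k$-graph on $m$ vertices, with $k\mid m$ and minimum
degree at least $(1-1/k)\binom{m-1}{k-1}$, has a perfect matching. If
$Q'\subseteq Q$ has size $\ell-o(n)$, this applies to all subsets of $Q'$ of
size $k\lfloor|Q'|/k\rfloor$. Averaging over them shows that $Q'$ is
matchable.

It follows that $j=\ell-|Q|$ is positive, and $j=o(n)$. Moreover, no matching
covers $j$ or more vertices outside $Q$. Otherwise at most $j$ of its edges
would already do so, and we could complete them to a matchable $\ell$-set by a
subset of $Q$. If $j=1$, then $H$ is the clique on $Q$. So $j\ge2$, and the
family $H'$ of edges not contained in $Q$ satisfies
$$
|H'|\ge\binom{\ell-1}{k}-\binom{\ell-j}{k}\ge(1-o(1))(j-1)\Gamma .
$$
Call $v$ \emph{heavy} if, for some $i\ge1$, it lies in at least
$\sqrt{j/n}\,n^{k-1}$ edges having exactly $i$ vertices outside $Q$. Let
$i(v)$ be the largest such $i$. A greedy choice of disjoint edges shows that
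$\sum_{v\text{ heavy}}i(v)\le j-1$. As in Case 1, only $o((j-1)\Gamma)$ edges
of $H'$ have no heavy vertex. The degree in $H'$ of a heavy vertex $v$ is at
most
$$
\begin{cases}
0.65\,\Gamma&\text{if }v\in Q,\\
1.65\,\Gamma&\text{if }v\notin Q\text{ and }i(v)\ge2,\\
(1-\alpha+o(1))\Gamma&\text{if }v\notin Q\text{ and }i(v)=1.
\end{cases}
$$
Since $\alpha\le1/6$, each bound is at most $(1-\alpha+o(1))\,i(v)\Gamma$.
Thus $|H'|\le(1-\alpha+o(1))(j-1)\Gamma$, again a contradiction.
\end{proof}

\section{Concluding remarks}

Ahlswede and Khachatrian \cite{AK} also studied a non-uniform problem. Let
$c(n)$ be the largest size of a subset of $\{0,1\}^n$ in which no vector is a
nonnegative combination of the others. They showed that $c(n)/2^n$ is
eventually bounded away from $1/2$, and left open whether it tends to $1$. It
does. The example is the boundary of the (dual) tribes function of Ben-Or and
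Linial \cite{BL}. To our knowledge, monotone families with so large a boundary
were first studied by Kostochka.

\begin{proposition}
$c(n)=(1-o(1))2^n$.
\end{proposition}
\begin{proof}
Let $w\to\infty$ slowly, and fix $\lfloor2^w/\sqrt w\rfloor$ disjoint blocks
of size $w$ in $[n]$. Let $\mathcal A$ consist of the sets that meet every
block and meet some block exactly once. A random set violates the first
condition with probability at most $1/\sqrt w$, and the second with
probability at most $e^{-(1-o(1))\sqrt w}$.

Suppose that $\one_A=\sum_F\lambda_F\one_F$, with $A,F\in\mathcal A$ and all
$\lambda_F>0$. Then each $F$ is a subset of $A$. If $v$ is the only element of
$A$ in some block, each $F$ contains $v$, so $\sum_F\lambda_F=1$. This forces
$F=A$ for every $F$.
\end{proof}

We have not determined $c_n(k,\ell)$ when $\ell<Ck$, and our constant $C$ is
very large. Some restriction is necessary, since for $k=3$ and $\ell=4$
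Tur\'an's construction has density $5/9>L_3$. It would be interesting to know
whether Theorem \ref{turan} holds for all $\ell>2k$ not divisible by $k$.

Our proof also gives no explicit bound on $n_0(k)$. For $\ell=n$ the formula
holds already when $n\ge4k$ \cite{FC}, and for $k\mid\ell$ it holds once $n$
exceeds an absolute constant \cite{IKK}. This suggests that the assumption
$n\ge n_0(k)$ can be dropped from Theorem \ref{main}.

\end{document}
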